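\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypT}{Hypothesis T}
\newtheorem*{hypI}{Hypothesis I}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Spontaneous activity in 2D stochastic heat systems]{Spontaneous activity and nonconvergence\\ for systems of 2D stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

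\begin{abstract}
We consider systems of planar stochastic heat equations with logarithmically attenuated noise.
Their pointwise statistics are known to converge while the square root of an associated degenerate heat flow remains Lipschitz.
We show that the loss of this property can mark a phase transition.
If the noise has stable rank greater than two and the nonlinearity has slope greater than one at its zero, then exponentially small data produce solutions of order one.
If the slope exceeds one globally, solutions diverge in probability.
For bounded isotropic systems, we find the limiting law at every coupling and place the transition exactly at the root-Lipschitz blow-up time.
Finally, we construct bounded systems with Lipschitz constant arbitrarily close to one whose pointwise law has no limit.
\end{abstract}
\maketitle

\section{Introduction}

We consider $\R^m$-valued mild solutions of the stochastic heat equation
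\begin{equation}\label{eq:main}
  \dd v_t=\frac12\Delta v_t\,\dd t+\gamma\,\G_\rho[\sigma(v_t)\,\dd W_t]\qquad\text{on }[0,\infty)\times\R^2 .
\end{equation}
Here $\dd W$ is an $\R^m$-valued space-time white noise, $\sigma\colon\R^m\to\R^{m\times m}$ is Lipschitz, and $\G_r$ is convolution with $G_r(x)\coloneqq(2\pi r)^{-1}e^{-|x|^2/(2r)}$.
The noise is attenuated by $\gamma\coloneqq\sqrt{4\pi/L}$, where $L\coloneqq\log(1+1/\rho)$.
The data $v_0$ are deterministic and may depend on $\rho$, but are always bounded uniformly in $\rho$.
We write $|\cdot|$ for the Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm.
Our subject is the law of $v_t(x)$ as $\rho\to0$.

Building on work of Dunlap and Gu~\cite{DGu}, Dunlap and Graham~\cite{DGb} related this law to the \emph{decoupling flow}
\begin{equation}\label{eq:flow}
  \partial_qH=\frac12(H:\nabla_b^2)H,\qquad H(0,\cdot)=\sigma\sigma^\top .
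\end{equation}
They proved convergence when $\sigma$ has slope less than one at infinity and $\sqrt H$ remains Lipschitz in $b$ beyond $q=1$.
Both conditions hold if $\Lip\sigma<1$.
In~\cite{DGa}, they studied this ``root-Lipschitz'' property for $m=1$ and found that it can fail at a zero of $\sigma$ as well as at infinity.
Blow-up at infinity is tied to the phase transition of the linear equation~\cite{CSZ}.
The meaning of blow-up at zero is less clear: \cite{DGb} suggests that the transition is due to growth rather than regularity, and leaves the vector-valued flow open.
In this paper, we go past the blow-up time and find a second transition, which occurs even when $\sigma$ is bounded.

Our first result concerns noise that acts in more than two directions.
\begin{definition}
  The nonlinearity $\sigma$ is \emph{transient} if there exists $p\in(0,1)$ such that $|\sigma(b)|^2\ge(2+2p)\|\sigma(b)\|^2$ for all $b\in\R^m$.
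\end{definition}
For example, every scalar function times the identity is transient when $m\ge3$.

\begin{theorem}\label{thm:activity}
  Let $\sigma$ be transient, and suppose that for some $\beta>1$ and $\Lambda\in(0,\infty]$,
  \begin{equation}\label{eq:slope}
    |\sigma(b)|\ge\beta(|b|\wedge\Lambda)\quad\text{for all }b\in\R^m .
  \end{equation}
  There exist $c,C>0$ depending only on $p$ and $\beta$ with the following property.
  Suppose that for some $t_0>0$ and $x_0\in\R^2$, and all small $\rho$,
  \begin{equation}\label{eq:seed}
    |\G_{t_0}v_0(x_0)|\ge\exp(-\rho^{-c}).
  \end{equation}
  Then the following hold for all $t>t_0$ and $x\in\R^2$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If $\Lambda<\infty$, then $\limsup_{\rho\to0}\P(|v_t(x)|\le\eps\Lambda)\le C\eps^c$ for all $\eps\in(0,1)$.
  \item If $\Lambda=\infty$, then $\P\big(|v_t(x)|\ge\exp(\rho^{-c})\big)\to1$ as $\rho\to0$.
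  \end{enumerate}
\end{theorem}
\noindent
If $\sigma(0)=0$, then $v\equiv0$ solves \eqref{eq:main}.
Part~(a) states that an exponentially small perturbation of this solution grows to order one, although its mean stays exponentially small.
We call this \emph{spontaneous activity}.
Any fixed $v_0\not\equiv0$ satisfies \eqref{eq:seed} for every $t_0>0$.
The threshold $\beta=1$ is sharp: if $|\sigma(b)|\le\beta|b|$ with $\beta<1$, then the It\^o isometry gives $\E|v_t(x)|^2\le(1-\beta^2+o(1))^{-1}\sup|v_0|^2$.

Part~(b) is the opposite of the known scalar behavior, in which supercritical linear solutions tend to \emph{zero} in probability~\cite{CSZ}.
The subcritical limit foreshadows the difference.
If $\sigma(b)=\beta m^{-1/2}|b|\,\Id$ with $\beta<1$ and $v_0$ is a unit vector, then by~\cite{DGb}, $\log|v_t(x)|$ is asymptotically Gaussian with variance $V=-m^{-1}\log(1-\beta^2)$ and mean $(m-2)V/2$.
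As $\beta\nearrow1$, the mean tends to $-\infty$ if $m=1$ and to $+\infty$ if $m\ge3$.
To prove Theorem~\ref{thm:activity}, we show that transience stops the growing second moment from escaping into rare peaks.

We next identify the active state for \emph{isotropic} systems $\sigma=s\,\Id$, where $s\colon\R^m\to[0,\infty)$.
Then $H=h\,\Id$, and \eqref{eq:flow} becomes the multidimensional form of the equation in~\cite{DGa}:
\begin{equation}\label{eq:h}
  \partial_qh=\frac12h\Delta h,\qquad h(0,\cdot)=h_0\coloneqq s^2 .
\end{equation}
Let $Z\coloneqq\{s=0\}$ and $\Omega\coloneqq\R^m\setminus Z$.
We assume that $Z$ is polar for Brownian motion, as is every countable set when $m\ge2$.

\begin{theorem}\label{thm:pde}
  Let $m\ge2$, and let $s$ be bounded and Lipschitz with polar zero set.
  Then \eqref{eq:h} has a unique bounded positive classical solution $h$ on $[0,\infty)\times\Omega$.
  If $s(b)\asymp|b|\wedge1$, there exists $Q_*\in(0,\infty)$ such that the following hold.
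  \begin{enumerate}[label=\textup{(\alph*)}]
  \item For $q<Q_*$, we have $h(q,b)\to0$ as $b\to0$. Moreover, $\sup_{q<Q}\Lip\sqrt{h(q,\cdot)}$ is finite for $Q<Q_*$ and infinite for $Q=Q_*$.
  \item The function $h$ extends to a smooth positive solution on $(Q_*,\infty)\times\R^m$.
  \item We have $Q_*^{-1}\ge m\liminf_{b\to0}s(b)^2/|b|^2$.
  \end{enumerate}
\end{theorem}
\noindent
Thus the zero disappears at the very moment that root-Lipschitz regularity fails.
We use the extension in (b) where it applies, and otherwise set $h=0$ on $Z$.
Given a standard Brownian motion $\mathsf B$ in $\R^m$, consider the diffusion
\begin{equation}\label{eq:sde}
  \dd\Gamma_u=\sqrt{h(1-u,\Gamma_u)}\,\dd\mathsf B_u,\qquad\Gamma_0=b,\qquad u\in[0,1].
\end{equation}

\begin{theorem}\label{thm:limit}
  Let $\sigma=s\,\Id$, with $m\ge2$ and $s$ bounded and Lipschitz with polar zero set.
  Fix $t>0$ and $x\in\R^2$, and suppose $\G_tv_0(x)\to b$.
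  Assume either that $b\in\Omega$, or that $b=0$ and the hypotheses of Theorem~\ref{thm:activity} hold with $t_0<t$.
  Then \eqref{eq:sde} has a unique solution in law, $v_t(x)$ converges in law to $\Gamma_1$, and
  \[
    \E|v_t(x)|^2\to|b|^2+m\,h(1,b).
  \]
\end{theorem}
\noindent
There is no restriction on the size of $s$ or of its Lipschitz constant.
When $s\asymp|b|\wedge1$, Theorems~\ref{thm:pde} and~\ref{thm:limit} yield an order parameter.
For constant data $v_0\equiv b\ne0$,
\[
  \lim_{b\to0}\lim_{\rho\to0}\E|v_t(x)|^2=
  \begin{cases}
    0&\text{if }Q_*>1,\\
    m\,h(1,0)>0&\text{if }Q_*<1.
  \end{cases}
\]
Multiplying $s$ by $\lambda$ divides $Q_*$ by $\lambda^2$.
So every such system has a finite critical coupling, and the root-Lipschitz lifespan determines it.

One might now hope that every bounded system has a limit.
Our last result rules this out, and shows that the condition $\Lip\sigma<1$ in~\cite{DGb} cannot be replaced by any larger bound.

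\begin{theorem}\label{thm:nonconv}
  For each $\eta>0$, there exist a bounded nonlinearity $\sigma\colon\R^4\to\R^{4\times4}$ with nonnegative diagonal values and $\Lip\sigma<1+\eta$, and Schwartz data $v_0$ independent of $\rho$, such that $v_2(0)$ does not converge in law as $\rho\to0$.
\end{theorem}

\subsection*{Connection with earlier work}
Equation \eqref{eq:main}, in which the noise is smoothed after multiplication, is the principal model of~\cite{DGb}.
The papers~\cite{CSZ,DGu} smooth the noise first.
The two models agree in the regime of~\cite{DGb}, but we treat only \eqref{eq:main}.
We also leave open the case $Q_*=1$ of the transition and the validity of Theorem~\ref{thm:activity} without transience.
Later work on fluctuations~\cite{DGc} and on long-range noise~\cite{CD} stays in the root-Lipschitz regime.

The use of martingales indexed by logarithmic scale comes from~\cite{DGu,DGb}.
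Our transience condition is the trace condition of Peres, Popov, and Sousi~\cite{PPS}.
For polymers with complex weights on trees, there is a phase in which the second moment gives the typical size of the partition function~\cite{DES,MM}; Theorem~\ref{thm:activity} is in a similar spirit.
The disappearance of isolated zeros in equations like \eqref{eq:h} was studied by Bertsch and Ughi~\cite{BU}, and we claim no novelty for that phenomenon itself.
Our analysis of \eqref{eq:h} uses the classical Baiocchi transform and the scaling argument of B\'enilan and Crandall~\cite{BC}.
The proof of Theorem~\ref{thm:limit} is modeled on the monotone schemes of Barles and Souganidis~\cite{BS}.

\subsection*{Organization}
Section~\ref{sec:mart} collects martingale estimates.
We prove Theorem~\ref{thm:activity} in Section~\ref{sec:activity}, Theorem~\ref{thm:pde} in Section~\ref{sec:pde}, and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}.
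Section~\ref{sec:nonconv} combines these arguments to prove Theorem~\ref{thm:nonconv}.

\section{Martingales and scales}\label{sec:mart}

In this section, we express $v_t(x)$ as the endpoint of a martingale and show that transience keeps this endpoint away from the origin.

\subsection*{Notation}
Constants, including those implicit in $\lesssim$ and $\asymp$, never depend on $\rho$, and $C$ may change from line to line.
We denote space-time points by $z=(t,x)$ and $z'=(t',x')$.
We write $\E_\tau$ and $\P_\tau$ for conditioning on the noise up to time $\tau$, and we use jointly measurable versions of conditional expectations.
For a measure $\nu$ on $\R\times\R^2$, let $\nu f(z)\coloneqq\int f(z+z')\,\nu(\dd z')$.

\subsection{The clock}
It is convenient to allow any predictable matrix field $\Sigma$ with $\E|\Sigma|^2$ bounded on bounded time intervals, and to set
\begin{equation}\label{eq:mild}
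  v_t=\G_tv_0+\gamma\int_0^t\G_{t-\tau+\rho}[\Sigma_\tau\,\dd W_\tau].
\end{equation}
Solutions of \eqref{eq:main} have $\Sigma=\sigma(v)$.
For each $z$, the process $N^z_\tau\coloneqq\G_{t-\tau}v_\tau(x)$ is a continuous $L^2$ martingale on $[0,t]$ that runs from $\G_tv_0(x)$ to $v(z)$.
Since $G_r^2=(4\pi r)^{-1}G_{r/2}$, its covariance is
\begin{equation}\label{eq:qv}
  \dd\langle N^z\rangle_\tau=\frac1{Lr}\,\G_{r/2}[\Sigma_\tau\Sigma_\tau^\top](x)\,\dd\tau,\qquad r\coloneqq t+\rho-\tau .
\end{equation}
We call $A^z\coloneqq\tr\langle N^z\rangle_t$ the \emph{clock}.

Let $r_q\coloneqq\rho e^{qL}\asymp\rho^{1-q}$.
We say that the time $t+\rho-r_q$ lies at \emph{scale} $q$.
The interval $[0,t]$ corresponds to the scales from $\bar q\coloneqq L^{-1}\log(1+t/\rho)=1+O(L^{-1})$ down to $0$.
Let $\nu_q$ be the probability measure $\delta_{\rho-r_q}\otimes G_{r_q/2}(x)\,\dd x$.
By \eqref{eq:qv}, the covariance that $N^z$ accumulates over the scales in an interval $I\subset[0,\bar q]$ is
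\begin{equation}\label{eq:scales}
  \int_I\nu_q[\Sigma\Sigma^\top](z)\,\dd q .
\end{equation}

\subsection{Transience}
Fix $p\in(0,1)$, and let $\mathcal K$ be the set of nonnegative-definite matrices $a$ with $\tr a\ge(2+2p)\|a\|$.
This is a closed convex cone.
So if $\Sigma\Sigma^\top\in\mathcal K$ everywhere, the covariance rate in \eqref{eq:qv} also lies in $\mathcal K$.

\begin{lemma}\label{lem:transient}
  Suppose $\Sigma\Sigma^\top\in\mathcal K$ everywhere. Then for all $y,R,a>0$,
  \begin{align}
    \P\big(\sup|N^z|\ge R,\ |v(z)|\le y\big)&\le(y/R)^{2p},\label{eq:return}\\
    \P\big(A^z\ge a,\ |v(z)|\le y\big)&\le2(y/\sqrt a)^p.\label{eq:smallball}
  \end{align}
\end{lemma}
\begin{proof}
  We may assume $y<R$ and $y<\sqrt a$.
  For $a'\in\mathcal K$ and $\hat b\coloneqq b/|b|$, we have
  \[
    a':\nabla^2|b|^{-2p}=2p|b|^{-2p-2}\big[(2+2p)\,\hat b^\top a'\hat b-\tr a'\big]\le0 .
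  \]
  Hence $|N^z|^{-2p}$ is a bounded supermartingale between the first time $|N^z|\ge R$ and the next time $|N^z|=y$.
  Optional stopping gives \eqref{eq:return}.
  The expected clock accumulated before $|N^z|\ge R$ is at most $R^2$, so $\P(A^z\ge a,\ \sup|N^z|<R)\le R^2/a$.
  Adding this to \eqref{eq:return} and taking $R^2=y\sqrt a$, we obtain \eqref{eq:smallball}.
\end{proof}

\section{Spontaneous activity}\label{sec:activity}

We now prove Theorem~\ref{thm:activity}.
We first show that truncated second moments grow, then convert this growth into a statement of high probability, and finally iterate.
The argument is local, so we work with \eqref{eq:mild} on an open set $U\subset(0,\infty)\times\R^2$.

\begin{hypT}
  We have $\Sigma\Sigma^\top\in\mathcal K$ everywhere and $|\Sigma|\ge\beta(|v|\wedge\Lambda)$ on $U$.
  Here $\beta>1$ is fixed, while $\Lambda\in(0,\infty)$ may depend on $\rho$.
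\end{hypT}

In the next three results, we assume this hypothesis, and constants depend only on $p$ and $\beta$.
Fix $\beta^{-2}<q_1<q_2<q_3<q_4<1$ and $\ell\ge1$ such that
\[
  \theta_0\coloneqq\beta^2q_1(1-e^{-\ell^2})>1 .
\]
Let $\hat\nu_q$ be $\nu_q$ conditioned on $|x|\le\ell\sqrt{r_q}$, so that $\nu_q\ge(1-e^{-\ell^2})\hat\nu_q$.
Define the probability measures
\[
  \mathcal P\coloneqq\frac1{q_1}\int_0^{q_1}\hat\nu_q\,\dd q\quad\text{and}\quad\mathcal R\coloneqq\frac1{q_4-q_3}\int_{q_3}^{q_4}\hat\nu_q\,\dd q .
\]

\subsection{Truncated second moments}
Without truncation, the following estimate would be immediate from \eqref{eq:scales}.
Transience allows us to truncate at the cost of a bounded increase in the level.

\begin{lemma}\label{lem:renewal}
  There exist $\Theta>\theta>1$ such that if $z+\supp\mathcal P\subset U$, $0\le\tau\le t-r_{q_1}$, and $0<k\le\Lambda$, then
  \[
    \E_\tau\big[|v(z)|^2\wedge(\Theta k)^2\big]\ge\theta\,\E_\tau\big[\mathcal P(|v|^2\wedge k^2)(z)\big].
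  \]
\end{lemma}
\begin{proof}
  Take a smooth $\omega\colon[0,\infty)\to(0,1]$ such that $\omega=1$ on $[0,1]$ and $-(2+2p)\omega\le y\omega'(y)\le0$, with equality on the left for $y\ge2$.
  Let $\phi(b)\coloneqq\int_0^{|b|}2y\omega(y)\,\dd y$.
  Because $p>0$, there exists $C_0\ge1$ such that
  \[
    |b|^2\wedge1\le\phi(b)\le|b|^2\wedge C_0^2 .
  \]
  For $a\in\mathcal K$, we have $\frac12a:\nabla^2\phi=\omega\tr a+|b|\omega'\,\hat b^\top a\hat b\ge0$, and this equals $\tr a$ when $|b|\le1$.

  Let $K\coloneqq Dk$ with $D\ge1$ to be chosen, and let $\phi_K\coloneqq K^2\phi(\cdot/K)$.
  Then $\phi_K(N^z)$ is a nonnegative submartingale whose compensator grows like the clock while $|N^z|\le K$.
  By \eqref{eq:scales} and Hypothesis~T, the clock accumulated during $[\tau,t]$ is at least
  \[
    \tilde A\coloneqq\theta_0\,\mathcal P(|v|^2\wedge k^2)(z),
  \]
  and $\tilde A\le\theta_0k^2$.
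  Hence It\^o's formula gives
  \[
    \E_\tau\phi_K(v(z))\ge\E_\tau\tilde A-\theta_0k^2\,\P_\tau\Big(\sup_{[\tau,t]}|N^z|>K\Big).
  \]
  By Doob's inequality, the last probability is at most $K^{-2}\E_\tau\phi_K(v(z))$.
  Thus $(1+\theta_0D^{-2})\E_\tau\phi_K(v(z))\ge\E_\tau\tilde A$.
  We take $D$ so large that $\theta\coloneqq\theta_0/(1+\theta_0D^{-2})$ exceeds $1$ and $\Theta\coloneqq C_0D$ exceeds $\theta$.
\end{proof}

\subsection{Growth with high probability}
Let $F(z,\lambda)\coloneqq\P(|v(z)|\le\lambda)$, and let $\mathcal N(z)\subset\R^3$ be the closed ball of radius $3\ell\sqrt{r_{q_4}}$ about $z$.
Define
\[
  n_*\coloneqq\left\lfloor\frac{(q_3-q_2)L}{5\log\Theta}\right\rfloor,\quad\text{so that}\quad\Theta^{5n_*}\le r_{q_3}/r_{q_2}.
\]
The error in the next lemma is additive, which will allow us to apply it polynomially many times.

\begin{lemma}\label{lem:step}
  Let $\rho$ be small. If $\mathcal N(z)\subset U$, $1\le n\le n_*$, and $0<\Theta^n\lambda\le\Lambda$, then
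  \[
    F(z,\theta^{n/8}\lambda)\le\sup_{z'\in\mathcal N(z)}F(z',\lambda)+C\theta^{-pn/8}.
  \]
\end{lemma}
\begin{proof}
  Let $\eps$ denote the supremum, and define
  \[
    \xi(z')\coloneqq|v(z')|^2\wedge(\Theta^n\lambda)^2\quad\text{and}\quad\bar\xi(z')\coloneqq\E_{t'-r_{q_2}}\xi(z').
  \]
  Since $n\lesssim L$, we have $nr_{q_1}\le r_{q_2}$ for small $\rho$.
  Moreover, one step of $\mathcal R$ followed by at most $n$ steps of $\mathcal P$ cannot lead from $z$ out of $\mathcal N(z)$.
  For $z'\in z+\supp\mathcal R$, we can therefore apply Lemma~\ref{lem:renewal} $n$ times with $\tau=t'-r_{q_2}$ to find
  \[
    \bar\xi(z')\ge\theta^n\lambda^2\,\Pi(z'),\qquad\Pi(z')\coloneqq\E_{t'-r_{q_2}}\big[\mathcal P^n\mathbf 1_{\{|v|>\lambda\}}(z')\big].
  \]
  The variable $\mathcal R\Pi(z)$ lies in $[0,1]$ and has mean at least $1-\eps$.
  It follows that $\P(\mathcal R\Pi(z)\le y)\le\eps+y$ for all $y\in(0,1)$.
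  Taking $y=\theta^{-n/2}$, we obtain
  \begin{equation}\label{eq:barxi}
    \P\big(\mathcal R\bar\xi(z)\le\theta^{n/2}\lambda^2\big)\le\eps+\theta^{-n/2}.
  \end{equation}

  We next remove the conditional expectation.
  The values of $\xi-\bar\xi$ are bounded by $(\Theta^n\lambda)^2$, and they are orthogonal at points whose times differ by more than $r_{q_2}$.
  The time marginal of $\mathcal R$ has density at most $C/r_{q_3}$.
  So Chebyshev's inequality yields
  \[
    \P\big(|\mathcal R(\xi-\bar\xi)(z)|>\lambda^2/2\big)\le C\Theta^{4n}r_{q_2}/r_{q_3}\le C\Theta^{-n}.
  \]
  Combining this with \eqref{eq:barxi}, we see that $\mathcal R\xi(z)\ge\theta^{n/2}\lambda^2/2$ outside an event of probability $\eps+C\theta^{-n/2}$.
  By \eqref{eq:scales} and Hypothesis~T, $A^z\gtrsim\mathcal R\xi(z)$.
  The lemma now follows from \eqref{eq:smallball} with $a\asymp\theta^{n/2}\lambda^2$ and $y=\theta^{n/8}\lambda$.
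\end{proof}

\subsection{Iteration}
Fix an exponent $c$ such that
\begin{equation}\label{eq:c}
  0<c<\min\left\{\frac{1-q_4}2,\ \frac{p(q_3-q_2)\log\theta}{40\log\Theta}\right\}.
\end{equation}

\begin{proposition}\label{prop:activity}
  Suppose $F\big(\cdot,\Lambda\exp(-10\rho^{-c})\big)\to0$ locally uniformly on $U$.
  Then for every compact $\mathcal C\subset U$ and $\eps\in(0,1)$,
  \[
    \limsup_{\rho\to0}\sup_{z\in\mathcal C}F(z,\eps\Lambda)\le C\eps^c .
  \]
\end{proposition}
\begin{proof}
  We may assume $\eps<\Theta^{-1}$.
  Let $\lambda_0\coloneqq\Lambda\exp(-10\rho^{-c})$, and define
  \[
    n_j\coloneqq n_*\wedge\lfloor\log_\Theta(\Lambda/\lambda_j)\rfloor,\qquad\lambda_{j+1}\coloneqq\theta^{n_j/8}\lambda_j,
  \]
  until the first index $J$ with $\lambda_J\ge\eps\Lambda$.
  There are $O(\rho^{-c})$ steps with $n_j=n_*$.
  Each value $n<n_*$ occurs at most $1+8\log\Theta/\log\theta$ times, and only if $n\ge\lfloor\log_\Theta(1/\eps)\rfloor$.
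  So $J\lesssim\rho^{-c}$, and \eqref{eq:c} gives
  \[
    J\sqrt{r_{q_4}}\to0\quad\text{and}\quad\sum_{j<J}\theta^{-pn_j/8}\lesssim\rho^{-c}\theta^{-pn_*/8}+\eps^c=o(1)+\eps^c .
  \]
  Thus $J$ applications of Lemma~\ref{lem:step} bound $\sup_{\mathcal C}F(\cdot,\lambda_J)$ by $o(1)+C\eps^c$ plus the supremum of $F(\cdot,\lambda_0)$ over a fixed compact neighborhood of $\mathcal C$ in $U$.
  This supremum tends to zero.
\end{proof}

It remains to spread the initial seed from a single point.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:activity}}]
  Let $\delta\coloneqq\exp(-\rho^{-c})$.
  In case (b), we replace $\Lambda$ by $\delta^{-2}$, which preserves \eqref{eq:slope}.
  In both cases, Hypothesis~T holds on $(0,\infty)\times\R^2$.

  The function $z'\mapsto\G_{t'}v_0(x')$ is Lipschitz near $(t_0,x_0)$, uniformly in $\rho$.
  By \eqref{eq:seed}, it has norm at least $\delta/2$ on a ball $\mathcal B\subset\R^3$ about $(t_0,x_0)$ of radius comparable to $\delta$.
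  Then \eqref{eq:return} gives $F(\cdot,\delta^2)\le(2\delta)^{2p}$ on $\mathcal B$.
  By Markov's inequality, with probability tending to one we have $|v|>\delta^2$, and hence $|\Sigma|\ge\delta^2$, on half of $\mathcal B$.

  Let $z$ range over a compact subset of $U\coloneqq(t_0,\infty)\times\R^2$.
  The kernel in \eqref{eq:qv} is $\gtrsim L^{-1}$ on $\mathcal B$.
  So on the event above, $A^z\gtrsim L^{-1}\delta^7$, which exceeds $\delta^8$ for small $\rho$.
  By \eqref{eq:smallball}, $F(\cdot,\delta^5)\to0$ locally uniformly on $U$.
  Since $\Lambda\delta^{10}\le\delta^5$, Proposition~\ref{prop:activity} applies and proves (a).
  In case (b), $\delta^{-1}\le\eps\Lambda$ for each fixed $\eps$ once $\rho$ is small, so $F(z,\delta^{-1})\to0$.
\end{proof}

\section{Blow-up at zero}\label{sec:pde}

We now turn to the deterministic equation \eqref{eq:h} with $m\ge2$.
We construct its solution off the polar set $Z$ and then determine what happens at an isolated zero.
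By a \emph{solution}, we mean a positive continuous function that is smooth and satisfies the PDE for $q>0$.
Let $M\coloneqq\sup h_0$, and let $B_r\subset\R^m$ be the ball of radius $r$ about the origin.

\subsection{Comparison and existence}
No boundary condition is needed on $Z$.

\begin{lemma}\label{lem:comparison}
  Let $h_1$ and $h_2$ be solutions on $[0,Q]\times\Omega$, with $h_1$ bounded.
  If $h_1\le h_2$ at $q=0$, then $h_1\le h_2$.
\end{lemma}
\begin{proof}
  Since $\partial_q\log h_i=\frac12\Delta h_i$, Kato's inequality gives $\partial_q(\log(h_1/h_2))_+\le\frac12\Delta(h_1-h_2)_+$ in distributions.
  Let $V(q,b)\coloneqq\int_0^q(h_1-h_2)_+\,\dd q'$.
  Integrating in time, we find that for each $q$,
  \begin{equation}\label{eq:kato}
    \frac12\Delta V\ge\Big(\log\frac{h_1}{h_2}\Big)_+\ge\frac{\partial_qV}{\sup h_1}\quad\text{in }\Omega .
  \end{equation}
  In particular, $V(q,\cdot)$ is bounded and subharmonic in $\Omega$.
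  Such functions extend subharmonically across closed polar sets~\cite[Section~5.2]{AG}, and polar sets are Lebesgue null.
  So \eqref{eq:kato} holds in distributions on $\R^m$.
  We test it against $\zeta(b)\coloneqq(1+|b|^2)^{-m}$, which satisfies $|\Delta\zeta|\lesssim\zeta$.
  This gives $\partial_q\int V\zeta\lesssim\int V\zeta$, so $V\equiv0$ by Gr\"onwall's inequality.
\end{proof}

We approximate \eqref{eq:h} from both sides by uniformly parabolic problems.
Let $h_n^+$ solve the equation on $\R^m$ with smooth positive data that lie between $h_0$ and $M+1$ and are constant outside a ball.
Next, let $D_n\Subset\Omega$ be smooth open sets exhausting $\Omega$, and take any sufficiently small numbers $c_n\searrow0$.
Let $h_n^-$ solve the equation on $D_n$ with boundary value $c_n$ and smooth data that lie between $c_n$ and $h_0$ and equal $c_n$ near $\partial D_n$.
We choose both sequences of data to converge to $h_0$ locally uniformly in $\Omega$.
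By classical theory~\cite[Chapter~V]{LSU}, these problems have smooth solutions whose derivatives are bounded on bounded time intervals.

We will use the following observation several times: if $\zeta\ge0$ is smooth, then
\begin{equation}\label{eq:sub}
  \psi\coloneqq e^{-q\sup|\Delta\zeta|}\,\zeta\quad\text{satisfies}\quad\partial_q\psi\le\tfrac12\psi\Delta\psi .
\end{equation}

\begin{lemma}\label{lem:exist}
  There is a unique bounded solution $h$ of \eqref{eq:h} on $[0,\infty)\times\Omega$, and $h\le M$.
  Both sequences $h_n^\pm$ converge to $h$ locally uniformly on this set.
  Moreover, $q\mapsto q\,h(q,b)$ is nondecreasing.
\end{lemma}
\begin{proof}
  We have $h_n^\pm\le M+1$.
  Classical comparison with \eqref{eq:sub}, for $\zeta\in C_c^\infty(\Omega)$ with $\zeta\le h_0/2$, bounds $h_n^\pm$ from below on compact subsets of $[0,\infty)\times\Omega$, uniformly in large $n$.
  The Krylov--Safonov and Schauder estimates~\cite{L} then give local compactness for $q>0$.
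  Near a point $(0,b_0)$, the barriers $h_0(b_0)\pm\big[\eps+C_\eps(|b-b_0|^2+m(M+1)q)\big]$ for the linear operator $\partial_q-\frac12h_n^\pm\Delta$ give equicontinuity.
  So every subsequence has a further subsequence converging to a bounded solution of \eqref{eq:h}.
  By Lemma~\ref{lem:comparison}, this solution is unique and at most $M$.
  Finally, $\mu h(\mu q,b)$ is a solution with larger data when $\mu>1$, so $\mu h(\mu q,b)\ge h(q,b)$.
\end{proof}

\subsection{The disappearance of a zero}
For the rest of the section, we assume that $Z=\{0\}$ and
\begin{equation}\label{eq:finiteorder}
  h_0(b)\gtrsim(|b|\wedge1)^{2k}\quad\text{for some }k\in\mathbb N .
\end{equation}
Comparing $h_n^+$ with \eqref{eq:sub} for a small multiple of $|b|^{2k}(1+|b|^2)^{-k}$, we see that
\begin{equation}\label{eq:lower}
  h(q,b)\gtrsim e^{-Cq}(|b|\wedge1)^{2k}.
\end{equation}
Define $w(q,b)\coloneqq\int_0^qh(q',b)\,\dd q'$.
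Integrating $\partial_q\log h=\frac12\Delta h$ in time yields
\begin{equation}\label{eq:w}
  \tfrac12\Delta w=\log(h/h_0)\quad\text{in }\Omega .
\end{equation}
By \eqref{eq:lower}, the right side has at most a logarithmic singularity at the origin.
Since $w(q,\cdot)$ is bounded, it extends to a continuous function in $W^{2,m}_{\mathrm{loc}}(\R^m)$ that satisfies \eqref{eq:w} on $\R^m$.
Green's formula and the bound $h\le M$ give
\begin{equation}\label{eq:mean}
  w(q,0)\ge\frac1{|\partial B_r|}\int_{\partial B_r}w(q,\cdot)-Cr\quad\text{for }r\le1,
\end{equation}
where $C$ depends only on $m$, $M$, and the bound \eqref{eq:finiteorder}.
The function $w(\cdot,0)$ is continuous and nondecreasing, and we define
\[
  Q_*\coloneqq\inf\{q\ge0: w(q,0)>0\}.
\]

\begin{lemma}\label{lem:fill}
  We have $Q_*<\infty$, and $h$ extends to a smooth positive solution on $(Q_*,\infty)\times\R^m$.
\end{lemma}
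\begin{proof}
  Since $qh$ is nondecreasing, $w(q,b)\ge h(1,b)\log q$ for $q\ge1$.
  So \eqref{eq:mean} with $r=1$ shows that $Q_*<\infty$.
  Now take $q>Q_*$.
  The same monotonicity gives $w(q,b)\le M\eps+q\log(q/\eps)\,h(q,b)$ for $\eps\in(0,q)$.
  Choosing $\eps$ with $M\eps<w(q,0)$, we find that $h(q,\cdot)$ is bounded away from zero on a punctured ball $B_r\setminus\{0\}$.
  By monotonicity, such a bound persists on $[q,2q]$.
  Lemma~\ref{lem:comparison} gives $h_n^+\ge h$, so the functions $h_n^+$ are uniformly positive on $[q,2q]\times B_r$.
  Interior estimates for $h_n^+$ now provide the extension.
\end{proof}

\subsection{The root-Lipschitz lifespan}
We next show that the zero stays quadratic for as long as it survives.

\begin{proposition}\label{prop:quad}
  Suppose $s\asymp|b|\wedge1$. Then $Q_*>0$, and $h\asymp|b|^2\wedge1$ on $[0,Q]\times\Omega$ for each $Q<Q_*$.
\end{proposition}
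\begin{proof}
  The lower bound is \eqref{eq:lower}.
  Comparison with the explicit solution
  \begin{equation}\label{eq:explicit}
    K|b|^2/(1-mKq)
  \end{equation}
  gives the upper bound for short times, so $Q_*>0$.
  Now fix $0<Q<Q'<Q_*$, and define $S_r(q)\coloneqq1+r^{-2}\sup_{B_r}w(q,\cdot)$.
  If $Q\le q<q+\delta\le Q'$, the monotonicity of $qh$ implies
  \begin{equation}\label{eq:hw}
    h(q,b)\le\frac{Q'}{Q\delta}\,w(q+\delta,b).
  \end{equation}
  Take $\delta\le1$ and $r\le1/2$.
  By \eqref{eq:lower}, \eqref{eq:w}, and \eqref{eq:hw},
  \[
    |\Delta w(q,b)|\lesssim1+\log\frac{S_{2r}(q+\delta)}\delta+\log\frac{2r}{|b|}\quad\text{for }b\in B_{2r}.
  \]
  Since $w\ge0$ and $w(q,0)=0$, the inhomogeneous Harnack inequality~\cite[Theorems~9.20 and~9.22]{GT} gives $\sup_{B_r}w(q,\cdot)\lesssim r\|\Delta w(q,\cdot)\|_{L^m(B_{2r})}$.
  Using $C\log S\le\frac12S+C'$, we obtain
  \[
    S_r(q)\le C\big(1+\log\delta^{-1}\big)+\tfrac12S_{2r}(q+\delta).
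  \]
  We iterate this from $q=Q$, using $\delta=2^{-j}\min\{1,Q'-Q\}$ at step $j\ge1$, until the radius exceeds $1/2$.
  At that point $S\le1+4MQ'$.
  The resulting series converges, so $S_r(Q)$ is bounded uniformly in $r\le1$.
  That is, $w(Q,b)\lesssim|b|^2$ for every $Q<Q_*$.
  By \eqref{eq:hw}, $h\lesssim|b|^2$ for $q$ in compact subsets of $(0,Q_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pde}}]
  Lemmas~\ref{lem:exist} and~\ref{lem:fill} give existence, uniqueness, and (b).

  For (a), fix $Q<Q_*$ and $b_0\ne0$, and let $r\coloneqq|b_0|\wedge1$.
  The function $\tilde h(q,y)\coloneqq r^{-2}h(q,b_0+ry)$ satisfies the same PDE on $[0,Q]\times B_{1/2}$.
  Uniformly in $b_0$, it has Lipschitz data and $\tilde h\asymp1$ by Proposition~\ref{prop:quad}.
  The barriers $\tilde h(0,0)\pm C(|y|^2+Cq)^{1/2}$ show that its oscillation on $[0,q]\times B_{\sqrt q}$ is $O(\sqrt q)$ for small $q$.
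  Interior estimates for $\tilde h-\tilde h(0,0)$ then give $|\nabla\tilde h(q,0)|\lesssim1$ for all $q\le Q$.
  Thus $|\nabla h|\lesssim|b|\wedge1\lesssim\sqrt h$, and $\sqrt h$ is uniformly Lipschitz up to time $Q$.
  If it were uniformly Lipschitz on $[0,Q_*)$, we would have $h(Q_*,b)\le K|b|^2$ for some $K$.
  Comparison with \eqref{eq:explicit} would preserve the zero beyond $Q_*$, contradicting (b).

  For (c), take $Q<Q_*$ and $0<\alpha<\liminf_{b\to0}h_0(b)/|b|^2$, so that $h_0(b)\ge\alpha|b|^2-C|b|^4$.
  Let $\dd\Gamma_u=\sqrt{h(Q-u,\Gamma_u)}\,\dd\mathsf B_u$ with $\Gamma_0=b\ne0$.
  This process avoids the origin, $h(Q-u,\Gamma_u)$ is a bounded martingale, and $\E|\Gamma_Q|^4\lesssim|b|^4$ by (a).
  Hence
  \[
    \E|\Gamma_Q|^2=|b|^2+mQ\,\E h_0(\Gamma_Q)\ge|b|^2+mQ\alpha\,\E|\Gamma_Q|^2-C|b|^4 .
  \]
  Taking $b$ small, we conclude that $mQ\alpha<1$.
\end{proof}

\section{Convergence beyond blow-up}\label{sec:limit}

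In this section, we show that the effective diffusivity of \eqref{eq:mild} obeys a monotone scheme for \eqref{eq:h}.
We can then trap it between $h_n^-$ and $h_n^+$, and no regularity of $h$ near $Z$ is required.
We again work on an open set $U\subset(0,\infty)\times\R^2$.

\begin{hypI}
  The function $s$ is bounded and Lipschitz with polar zero set, and $m\ge2$.
  We have $\Sigma=\varsigma\,\Id$ for a scalar field $\varsigma$ that is bounded uniformly in $\rho$, and $\varsigma=s(v)$ on $U$.
\end{hypI}

We assume this throughout the section.
For fixed scales, $o(1)$ denotes a random field that tends to zero in $L^1(\P)$, locally uniformly in $z\in U$.
Let $\pi_0\coloneqq\delta_0$ and $\pi_q\coloneqq L\int_{q-1/L}^q\nu_a\,\dd a$ for $q\in(0,1)$.
We define the local mean and the effective diffusivity at scale $q$ by
\[
  X^q(z)\coloneqq N^z_{t+\rho-r_q}\quad\text{and}\quad Y^q(z)\coloneqq\E_{t+\rho-r_q}\big[\pi_q\varsigma^2(z)\big].
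\]
Note that $Y^0=h_0(X^0)$ on $U$.

\subsection{One step in scale}
For $q>0$, the measure $\pi_q$ is, up to a time shift of size $\rho$, the parabolic dilation by $r_q$ of a fixed probability density on $\R^3$.
Since translations are continuous in $L^1$, we have
\begin{equation}\label{eq:tv}
  \|\pi_q*\nu_a-\pi_q\|_{\mathrm{TV}}+\|\pi_q*\pi_a-\pi_q\|_{\mathrm{TV}}\to0\quad\text{for fixed }0\le a<q .
\end{equation}

\begin{lemma}\label{lem:scheme}
  Fix $0\le q'<q<1$ and $\psi\in C_b^3(\R^m)$. Let $\delta\coloneqq q-q'$ and $\tau\coloneqq t+\rho-r_q$. Then
  \begin{align}
    \E_\tau\pi_q[Y^{q'}](z)&=Y^q(z)+o(1),\label{eq:Ymart}\\
    \E_\tau\pi_q[\psi(X^{q'})](z)&=\psi(X^q(z))+\frac\delta2\Delta\psi(X^q(z))\,Y^q(z)+O(\delta^{3/2})+o(1).\label{eq:Xstep}
  \end{align}
  The constant in the $O$ term is deterministic and depends only on $m$, $\sup|\varsigma|$, and $\|\psi\|_{C^3}$.
\end{lemma}
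\begin{proof}
  Given $\eps>0$, there exists $K$ such that the points $z'$ averaged by $\pi_q$ satisfy
  \begin{equation}\label{eq:bulk}
    r_q/K\le t'-\tau\le r_q-\rho\quad\text{and}\quad|x'-x|^2\le Kr_q
  \end{equation}
  outside a set of measure $\eps$.
  All the integrands are bounded and $\eps$ is arbitrary, so it suffices to treat $z'$ as in \eqref{eq:bulk}.
  For such $z'$ and small $\rho$, we have $t'+\rho-r_{q'}\ge\tau$.
  Thus $\E_\tau Y^{q'}(z')=\E_\tau\pi_{q'}\varsigma^2(z')$, and \eqref{eq:Ymart} follows from \eqref{eq:tv}.

  Next, write $\tau=t'+\rho-r_{\tilde q}$, so that $\tilde q=q+O(L^{-1})$.
  We claim that $X^{\tilde q}(z')-X^q(z)\to0$ in $L^2$.
  Its mean is $\G_{t'}v_0(x')-\G_tv_0(x)$, which tends to zero.
  By \eqref{eq:bulk}, its variance is at most a constant times
  \[
    \gamma^2\int_0^\infty\big\|G_{r_{\tilde q}+y}(\cdot-x')-G_{r_q+y}(\cdot-x)\big\|_{L^2}^2\,\dd y\le C_K\gamma^2\int_0^\infty\frac{r_q\,\dd y}{(r_q+y)^2}=C_K\gamma^2 .
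  \]
  This proves the claim.
  It\^o's formula and \eqref{eq:scales} give
  \[
    \E_\tau\psi(X^{q'}(z'))=\psi(X^{\tilde q}(z'))+\frac12\int_{q'}^{\tilde q}\E_\tau\big[\Delta\psi(X^a(z'))\,\nu_a\varsigma^2(z')\big]\,\dd a .
  \]
  Because $\E_\tau|X^a(z')-X^{\tilde q}(z')|\lesssim\sqrt\delta$, we can freeze the argument of $\Delta\psi$ at $X^{\tilde q}(z')$ with error $O(\delta^{3/2})$.
  By the claim, we can then replace $X^{\tilde q}(z')$ by $X^q(z)$.
  Averaging over $z'$ and using \eqref{eq:tv}, we obtain \eqref{eq:Xstep}.
\end{proof}

\subsection{Barriers}
The diffusivity $Y^q$ appears in both \eqref{eq:Ymart} and \eqref{eq:Xstep}.
So the scheme is implicit, and it is monotone whatever the sign of $\Delta\psi$.

\begin{lemma}\label{lem:barrier}
  Let $\psi$ be smooth and bounded on $[0,1]\times\R^m$ with bounded derivatives, and let $\mathcal E\subset\R^m$ be closed.
  Suppose $\psi(0,\cdot)\le h_0$ and $\partial_q\psi\le\frac12\psi\Delta\psi$ on $[0,1]\times\mathcal E$.
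  If for each $q\in(0,1)$ the bound
  \begin{equation}\label{eq:barrier}
    Y^q\ge\psi(q,X^q)-o(1)
  \end{equation}
  holds on the event $\{X^q\notin\mathcal E\}$, then it holds everywhere.
  The same is true with all inequalities reversed.
\end{lemma}
\begin{proof}
  Fix $Q\in(0,1)$ and $\delta\coloneqq Q/J$ for a large integer $J$.
  We prove by induction that $Y^{j\delta}\ge\psi(j\delta,X^{j\delta})-e_j-o(1)$ for constants $e_j\ge0$, starting with $e_0=0$.
  Let $q'\coloneqq j\delta$, $q\coloneqq q'+\delta$, and $\psi'\coloneqq\psi(q',\cdot)$.
  The inductive hypothesis and Lemma~\ref{lem:scheme} give
  \[
    Y^q\ge\psi'(X^q)+\frac\delta2\Delta\psi'(X^q)\,Y^q-e_j-C\delta^{3/2}-o(1).
  \]
  On $\mathcal E$, Taylor's theorem gives $\psi(q,\cdot)\le\psi'+\frac\delta2\psi(q,\cdot)\Delta\psi'+C\delta^2$.
  Subtracting, we see that on $\{X^q\in\mathcal E\}$,
  \[
    \Big[1-\frac\delta2\Delta\psi'(X^q)\Big]\big[Y^q-\psi(q,X^q)\big]\ge-e_j-C\delta^{3/2}-o(1).
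  \]
  On the complement we use the hypothesis.
  So we can take $e_{j+1}=(1+C\delta)(e_j+C\delta^{3/2})$.
  Then $e_J\lesssim\sqrt\delta$, and we let $J\to\infty$.
  The reversed statement has the same proof.
\end{proof}

\begin{lemma}\label{lem:replace}
  For all $\zeta\in C_c(\Omega)$ and $q\in(0,1)$, we have $\zeta(X^q)[Y^q-h(q,X^q)]=o(1)$.
\end{lemma}
\begin{proof}
  The reversed form of Lemma~\ref{lem:barrier} with $\mathcal E=\R^m$ gives $Y^q\le h_n^+(q,X^q)+o(1)$.

  For the lower bound, take $\zeta_n\in C_c^\infty(\Omega)$ with $0\le\zeta_n\le h_0$ and $\zeta_n>0$ on $\bar D_n$.
  We apply Lemma~\ref{lem:barrier} with $\mathcal E=\R^m$ to the corresponding subsolution \eqref{eq:sub}.
  If we choose the boundary value $c_n$ small enough, this shows that
  \begin{equation}\label{eq:crude}
    Y^q\ge2c_n\mathbf 1_{D_n}(X^q)-o(1)\quad\text{for all }q\in(0,1).
  \end{equation}
  The set $\mathcal E_n\coloneqq\{b\in\bar D_n:\max_{q\le1}h_n^-(q,b)\ge2c_n\}$ is a compact subset of $D_n$.
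  Let $\chi\in C_c^\infty(D_n;[0,1])$ equal $1$ near $\mathcal E_n$.
  Then $\psi\coloneqq\chi h_n^-$ satisfies the PDE on $\mathcal E_n$, and off $\mathcal E_n$ we have $\psi\le2c_n\mathbf 1_{D_n}$.
  By \eqref{eq:crude} and Lemma~\ref{lem:barrier}, $Y^q\ge\psi(q,X^q)-o(1)$.
  Finally, Lemma~\ref{lem:exist} shows that $\supp\zeta\subset\mathcal E_n$ for large $n$, and that $h_n^\pm\to h$ uniformly on $[0,1]\times\supp\zeta$.
\end{proof}

\subsection{The limiting diffusion}

\begin{proposition}\label{prop:limit}
  Let $z\in U$ and suppose $\G_tv_0(x)\to b$.
  Assume either that $b\in\Omega$, or that $b=0$, $s\asymp|\cdot|\wedge1$, $Q_*<1$, and
  \begin{equation}\label{eq:active}
    \lim_{\eps\to0}\limsup_{\rho\to0}\sup_{z'\in\mathcal C}\P(|v(z')|\le\eps)=0
  \end{equation}
  for some neighborhood $\mathcal C$ of $z$.
  Then the conclusions of Theorem~\ref{thm:limit} hold.
\end{proposition}
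\begin{proof}
  For $u\in[0,1]$, let $\Gamma^\rho_u\coloneqq X^{(1-u)\wedge\bar q}(z)$.
  This is a continuous martingale with $\Gamma^\rho_1=v(z)$, and $\Gamma_0^\rho\to b$ in $L^2$.
  By \eqref{eq:scales}, its covariance is $T^\rho_u\Id$, where $T^\rho$ is uniformly Lipschitz and $\dot T^\rho_u=\nu_{1-u}\varsigma^2(z)$ when $1-u<\bar q$.
  So $(\Gamma^\rho,T^\rho)$ is tight with bounded moments of all orders.
  Any subsequential limit $(\Gamma,T)$ consists of a continuous martingale starting from $b$ and its covariance $T\,\Id$.

  Fix an interval $I\Subset(0,1)$.
  The integrals of $\nu_q\varsigma^2(z)$ and $\pi_q\varsigma^2(z)$ over $q\in I$ differ by $O(L^{-1})$.
  The variables $\pi_q\varsigma^2(z)-Y^q(z)$ are bounded, and they are orthogonal for scales more than $L^{-1}$ apart.
  Hence $\int_I[\nu_q\varsigma^2(z)-Y^q(z)]\,\dd q\to0$ in $L^2$.
  Since $\Gamma^\rho$ is uniformly H\"older in $L^2$, approximation by step functions lets us insert the weight $\zeta(X^q(z))$ for any $\zeta\in C_c(\Omega)$.
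  Lemma~\ref{lem:replace} then shows that
  \begin{equation}\label{eq:clock}
    \dd T_u=h(1-u,\Gamma_u)\,\dd u\quad\text{on }\{u:\Gamma_u\in\Omega\}.
  \end{equation}

  Now $\Gamma$ is a Brownian motion run with the time change $T$, and $Z$ is polar.
  If $b\in\Omega$, then $\Gamma$ never meets $Z$.
  If $b=0$, the same holds for $u>0$ provided $T_u>0$, which we now check.
  Average $\mathbf 1_{\{|v|\le\eps\}}$ against $\nu_q$ and over $q\in[1-u,1-u/2]$.
  By \eqref{eq:active} and Markov's inequality, this average is less than $1/3$ with probability tending to one as $\rho\to0$ and then $\eps\to0$.
  The mass of these $\nu_q$ concentrates near $z$, so on this event $T_u^\rho\ge\frac u4\inf_{|b'|\ge\eps}h_0(b')$ for small $\rho$.
  Thus $T_u>0$ almost surely.
  In both cases, \eqref{eq:clock} shows that $\Gamma$ is a weak solution of \eqref{eq:sde}.

  Conversely, every solution of \eqref{eq:sde} is a time-changed Brownian motion, and $h$ is smooth and positive near $(1,b)$.
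  So it lies in $\Omega$ for $u>0$, and its coefficient is smooth near its path for $u<1$.
  Localization gives pathwise uniqueness and thus uniqueness in law.
  Finally, $h(1-u,\Gamma_u)$ is a bounded martingale, so $\E|\Gamma_1|^2=|b|^2+m\,h(1,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:limit}}]
  Hypothesis~I holds on $(0,\infty)\times\R^2$, so the case $b\in\Omega$ is immediate from Proposition~\ref{prop:limit}.
  Otherwise $b=0$ and $s(0)=0$.
  Then \eqref{eq:slope} gives $s\asymp|\cdot|\wedge1$, and Theorem~\ref{thm:pde}(c) gives $Q_*\le\beta^{-2}<1$.
  The proof of Theorem~\ref{thm:activity} is locally uniform in $z$, so it provides \eqref{eq:active}.
\end{proof}

\section{Failure of convergence}\label{sec:nonconv}

We end by constructing the system in Theorem~\ref{thm:nonconv}.
One region of space-time generates a signal of size $\gamma$, and a second region receives it.
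Whether the signal grows depends on the nonlinearity in arbitrarily small neighborhoods of its zero, where we are free to alternate between two behaviors.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:nonconv}}]
  Fix $\alpha$ with $1<\sqrt3\alpha<1+\eta$.
  For $\kappa\in[0,1]$ and $b\in\R^3$, let
  \[
    s_\kappa(b)\coloneqq\alpha\min\big\{1,(|b|^4+\kappa^4)^{1/4}-\kappa\big\}.
  \]
  These functions are $\alpha$-Lipschitz and increase to $s_0=\alpha(|b|\wedge1)$ as $\kappa\searrow0$.
  If $\kappa>0$, then $s_\kappa\asymp|b|^4\wedge1$.
  Let $h^\kappa$ and $w^\kappa$ be the corresponding functions from Section~\ref{sec:pde}.
  By Theorem~\ref{thm:pde}(c), $w^0(1,0)>0$.
  The compactness argument in Lemma~\ref{lem:exist} shows that $h^\kappa\to h^0$ locally uniformly off the origin.
  Moreover, \eqref{eq:mean} holds uniformly in $\kappa$.
  Choosing first $r$ and then $\kappa$ small in \eqref{eq:mean}, we can fix $\kappa>0$ such that $w^\kappa(1,0)>0$.
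  By Lemma~\ref{lem:fill}, $\mathfrak h\coloneqq h^\kappa(1,0)>0$.

  Let $\mathcal S$ be the set of $\alpha$-Lipschitz functions $s$ with $s_\kappa\le s\le s_0$.
  It is complete in the uniform norm.
  Let $\mathcal S_+$ and $\mathcal S_-$ consist of those $s$ that agree near the origin with $s_0$ and $s_\kappa$, respectively.
  Both sets are dense, as the approximations
  \[
    \max\big\{s,\min\{s_0,\alpha(2\eps-|b|)\}\big\}\quad\text{and}\quad\max\{s_\kappa,s-\eps\}
  \]
  show.

  We now define the system.
  Take Lipschitz functions $f,\chi\colon\R\to[0,1]$ such that $f=0$ on $(-\infty,0.8]$, $f=1$ on $[0.9,\infty)$, $\chi=0$ outside $(0.1,0.6)$, and $\chi=1$ on $[0.2,0.5]$.
  For $s\in\mathcal S$ and $(a,b)\in\R\times\R^3$, let
  \[
    \sigma(a,b)\coloneqq\big[f(a/R)+\chi(a/R)s(b)\big]\operatorname{diag}(0,1,1,1).
  \]
  If $R$ is large, then $\Lip\sigma<1+\eta$ for all $s\in\mathcal S$.
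  We take the data $(Re^{-|x|^2/2},0)$.
  The first component of the solution is then $Rg$, where $g(t,x)\coloneqq(1+t)^{-1}e^{-|x|^2/(2+2t)}$.
  From now on, $v$ denotes the other three components.
  They satisfy \eqref{eq:mild} with $v_0=0$ and $\Sigma=[f(g)+\chi(g)s(v)]\Id$.
  Let $\Phi_\rho(s)\coloneqq\E|v_2(0)|^2$.
  For fixed $\rho$, Gr\"onwall's inequality shows that $\Phi_\rho$ is continuous on $\mathcal S$.

  First suppose $s\in\mathcal S_+$.
  On $U\coloneqq\{t>1,\ 0.2<g<0.5\}$, which contains $(2,0)$, we have $\Sigma=s(v)\Id$.
  So Hypothesis~I holds, as does Hypothesis~T with $p=1/2$, $\beta=\sqrt3\alpha$, and some fixed $\Lambda>0$.
  The region $\{g\ge0.9\}$ contributes at least a constant times $L^{-1}$ to $A^z$ for each $z\in U$.
  By \eqref{eq:smallball}, $\P(|v(z)|\le\rho)\to0$ uniformly on $U$.
  Proposition~\ref{prop:activity} now gives \eqref{eq:active}.
  By Lemma~\ref{lem:comparison}, the solution of \eqref{eq:h} with data $s^2$ lies above $h^\kappa$, so it has $Q_*<1$.
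  Thus Proposition~\ref{prop:limit} yields
  \begin{equation}\label{eq:plus}
    \lim_{\rho\to0}\Phi_\rho(s)\ge3\mathfrak h\quad\text{for }s\in\mathcal S_+ .
  \end{equation}

  Next suppose $s\in\mathcal S_-$, so that $s(b)\le K|b|^4$ for some $K$.
  The subsets $\{g\ge0.8\}$ and $\mathcal C\coloneqq\{0.1\le g\le0.6\}$ of $[0,\infty)\times\R^2$ are compact and disjoint.
  Let $v^f$ and $\tilde v$ be the stochastic convolutions in \eqref{eq:mild} with the scalar coefficients $f(g)$ and $\chi(g)\min\{s(v),K\gamma^2\}$, respectively.
  Both coefficients are bounded, so both fields have sub-Gaussian increments.
  Away from the space-time origin, the heat kernel has bounded derivatives uniformly in $\rho$.
  So on $\mathcal C$, the sub-Gaussian norm of $v^f(z)$ is $O(\gamma)$, and that of $v^f(z)-v^f(z')$ is $O(\gamma|z-z'|^{1/2})$.
  For $\tilde v$, the corresponding bounds are $O(\gamma^2)$ and $O(\gamma^2\min\{1,\rho^{-1}|z-z'|^{1/2}\})$.
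  Dudley's entropy bound gives
  \[
    \E\sup_{\mathcal C}|v^f|+\E\sup_{\mathcal C}|\tilde v|\lesssim\gamma+\gamma^2\sqrt L\lesssim\gamma .
  \]
  Up to the first time that $|v|$ reaches $\gamma^{1/2}$ in $\mathcal C$, the truncation in $\tilde v$ is inactive and $v=v^f+\tilde v$.
  By Markov's inequality, this time is finite with probability $O(\gamma^{1/2})$.
  So $v_2(0)\to0$ in probability.
  Its fourth moment is bounded because $\Sigma$ is bounded, and we conclude that
  \begin{equation}\label{eq:minus}
    \lim_{\rho\to0}\Phi_\rho(s)=0\quad\text{for }s\in\mathcal S_- .
  \end{equation}

  By \eqref{eq:plus} and \eqref{eq:minus}, the open sets $\bigcup_{\rho<1/n}\{\Phi_\rho>2\mathfrak h\}$ and $\bigcup_{\rho<1/n}\{\Phi_\rho<\mathfrak h\}$ are dense in $\mathcal S$ for every $n\in\mathbb N$.
  Baire's theorem provides an $s$ that lies in all of them, and then $\Phi_\rho(s)$ has no limit as $\rho\to0$.
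  Since the fourth moments are bounded, $v_2(0)$ does not converge in law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem{BS} G.~Barles and P.~E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).

\bibitem{BC} P.~B\'enilan and M.~G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981.

\bibitem{BU} M.~Bertsch and M.~Ughi, Positivity properties of viscosity solutions of a degenerate parabolic equation, \emph{Nonlinear Anal.} 14 (1990).

\bibitem{CSZ} F.~Caravenna, R.~Sun, and N.~Zygouras, Universality in marginally relevant disordered systems, \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{CD} B.~Castillo and A.~Dunlap, Two-dimensional semilinear stochastic heat equations with critical long-range correlations, arXiv:2610.26249.

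\bibitem{DES} B.~Derrida, M.~R. Evans, and E.~R. Speer, Mean field theory of directed polymers with random complex weights, \emph{Comm. Math. Phys.} 156 (1993).

\bibitem{DGa} A.~Dunlap and C.~Graham, Uniqueness and root-Lipschitz regularity for a degenerate heat equation, arXiv:2308.11820.

\bibitem{DGb} A.~Dunlap and C.~Graham, Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality, arXiv:2308.11850.

\bibitem{DGc} A.~Dunlap and C.~Graham, Edwards--Wilkinson fluctuations in subcritical 2D stochastic heat equations, arXiv:2405.09520.

\bibitem{DGu} A.~Dunlap and Y.~Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, \emph{Ann. Probab.} 50 (2022).

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov, and N.~N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

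\bibitem{L} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MM} L.~Medina-Espinosa and G.~R. Moreno Flores, Directed polymers in complex-valued random environments on the tree, arXiv:2310.02209.

\bibitem{PPS} Y.~Peres, S.~Popov, and P.~Sousi, Self-interacting random walks, arXiv:1203.3459.

\end{thebibliography}

\end{document}
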